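\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\K}{{\mathcal K}}

\begin{document}

\title[One-point rigidity of Hermitian space forms]{One-point rigidity for constant Bismut, Levi-Civita or Gauduchon holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that a compact Hermitian manifold is K\"ahler if its Bismut, Levi-Civita or Gauduchon holomorphic sectional curvature is a nonzero constant. The Chern case was settled recently, while the others are open in dimensions $n\geq 3$. We prove a local theorem for all these connections and all $n\geq3$: the metric is K\"ahler as soon as its Chern torsion and the first derivative of that torsion vanish at a single point. The proof uses an obstruction which is quadratic in the leading Taylor coefficient of the torsion. We deduce the conjecture when an abelian group of holomorphic isometries, possibly finite, has a fixed point with sufficiently independent isotropy characters. We also prove it for all metrics invariant under a maximal torus action, and for these metrics we treat the zero constant as well, for the Chern and Levi-Civita connections among others.
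\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

A Hermitian manifold $(M^n,g)$ carries three distinguished metric connections: the Chern connection $\nabla$, the Bismut connection $\nabla^b$ and the Levi-Civita connection. Each has its own holomorphic sectional curvature, and hence its own space form problem. These curvatures belong to one family. Let $T$ and $R$ be the torsion and curvature of $\nabla$. For $\kappa\geq0$ and a nonzero $(1,0)$ vector $X$, put
\begin{equation}\label{eq:H}
H^\kappa(X)=\frac{1}{|X|^4}\Big\{R_{X\bar XX\bar X}-\kappa\sum_{j=1}^n|\langle T(X,e_j),\overline X\rangle|^2\Big\},
\end{equation}
where $e$ is a unitary frame. Then $H^0$, $H^{1/2}$ and $H^1$ are the Chern, Levi-Civita and Bismut holomorphic sectional curvatures. The Gauduchon connection $(1-t)\nabla+t\nabla^b$ gives $\kappa=t^2$; see \cite{YangZ,ChenNie,CZcan}.

\begin{conjecture}[{\bf Hermitian space forms with nonzero constant}]\label{conj1}
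If a compact Hermitian manifold satisfies $H^\kappa=c$ for some $\kappa\geq0$ and some constant $c\neq0$, then it is K\"ahler.
\end{conjecture}

For surfaces this is a theorem. The Chern and Levi-Civita cases are due to Balas and Gauduchon \cite{BG}, Sato and Sekigawa \cite{SS}, and Apostolov, Davidov and Mu\v{s}karov \cite{ADM}. S.~Chen and Zheng \cite{CZStr} treated the Bismut connection, and H.~Chen and Nie \cite{ChenNie} the general case.

In higher dimensions the Chern case is by far the best understood. Wang and Zheng \cite{WZ1} and H.~Wang \cite{HWang} proved it for balanced Bismut torsion-parallel (BTP) metrics. Qin and Tian \cite{QT1,QT2} proved it for $n=3$ and for $c<0$, and Wang and Zheng \cite{WZ2} then proved it in general. When $H^0=0$, a compact manifold is Chern flat if $n\leq3$ \cite{BG,CZ3} and need not be if $n\geq7$ \cite{QT1}. Dimensions four to six are open.

For $\kappa>0$ and $n\geq3$, the results we know of concern special kinds of metrics. These include left-invariant metrics on certain Lie groups \cite{CZStr,CZcan,Lie}, metrics with parallel torsion \cite{CZcan,CZpar}, and locally conformally K\"ahler metrics \cite{CZlck}. The method of \cite{WZ2} starts from the fact that the symmetrization of $R$ is parallel, and this is lost when $\kappa>0$.

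Our main result holds for every $\kappa$. It needs no compactness, and its only assumption besides $H^\kappa=c$ is made at one point. All manifolds in this article are connected.

\begin{theorem}\label{thm1}
Let $(M^n,g)$ be a Hermitian manifold with $n\geq3$ and $H^\kappa=c\neq0$. If $T$ and $\nabla T$ vanish at one point, then $g$ is K\"ahler.
\end{theorem}

The condition on $\nabla T$ cannot be omitted. The round metric $|dz|^2/(1+|z|^2)^2$ on $\C^n$ has constant positive $H^{1/2}$ and has $T=0$ at the origin, but it is not K\"ahler. The condition $c\neq0$ is also needed. If $dz_1,\,dz_2,\,dz_3+z_1^Ndz_2$ is declared unitary, the resulting metric is Chern flat and its torsion has a zero of order $N-1$.

Since only one point is involved, a small symmetry group is enough to verify the hypothesis.

\begin{theorem}\label{thm2}
Let $(M^n,g)$ be a compact Hermitian manifold with $n\geq3$ and $H^\kappa=c\neq0$. Let $\Gamma$ be a compact abelian group of holomorphic isometries fixing a point $p$, and let $\chi_1,\ldots,\chi_n$ be its characters on $T^{1,0}_pM$. Assume that
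\begin{enumerate}
\item[(a)] for distinct $i,j,k$, the character $\chi_k$ is not in the group generated by $\chi_i$ and $\chi_j$;
\item[(b)] for distinct $i,j,k,\ell$, we have $\chi_i\chi_j\neq\chi_k\chi_\ell$.
\end{enumerate}
Then $g$ is K\"ahler, so $(M^n,g)$ is a complex space form.
\end{theorem}

Here $c$ may have either sign and $\Gamma$ may be finite. In every dimension, (a) and (b) are met by a representation of a finite cyclic group, and by one of a group of order at most $4n^2$. Invariance under such a group puts no restriction on the germ of a metric at a general point.

Following Ishida \cite{Ishida}, we call an effective action of a compact torus $G$ on $M^n$ {\em maximal} if $\dim G+\dim G_p=2n$ for some $p\in M$. Smooth complete toric varieties, complex tori, diagonal Hopf manifolds, Calabi--Eckmann manifolds and LVM manifolds all admit such actions.

\begin{theorem}\label{thm3}
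Let $(M^n,g)$ be a compact Hermitian manifold with a maximal torus action by holomorphic isometries, and assume that $H^\kappa$ is a constant $c$.
\begin{enumerate}
\item If $c\neq0$, then $(M^n,g)$ is $\CP^n$ with a multiple of the Fubini--Study metric.
\item If $c=0$ and $\kappa\neq1$, then $(M^n,g)$ is a flat complex torus.
\end{enumerate}
\end{theorem}

The standard Hopf manifolds have $H^1=0$, so the exception in (2) is necessary. We stress that these theorems do not settle Conjecture \ref{conj1} for metrics without symmetry. They also leave open the case $H^0=0$ in dimensions four to six, outside the class in Theorem \ref{thm3}.

To prove Theorem \ref{thm1} we study the first nonzero Taylor polynomial of $T$. The terms of the Bianchi identities that are linear in $T$ show that this polynomial is the gradient of a two-form $\lambda$ with antiholomorphic coefficients. We then exclude $\lambda$ by looking at twice the order of vanishing. At that order one term containing $\kappa$ cancels, and the other has a different bidegree. What remains is an equation for $\lambda^2$ that does not depend on $\kappa$.

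For $\kappa=0$, our starting identities \eqref{eq:transport} and \eqref{eq:main} are equivalent to Lemmas 4.2 and 4.6 of \cite{WZ2}; see also \cite{CZ3,QT1}. The use of fixed point sets in the applications follows a familiar pattern from positive sectional curvature \cite{GS,GW}.

In \S2 we fix notation and collect preliminary facts. In \S3 we derive the identities for the torsion, and in \S4 we prove Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3}, each with a corollary, are proved in \S5 and \S6.

\section{Preliminaries}

We extend $g=\langle\,,\,\rangle$ complex bilinearly and write $V$ for the $(1,0)$ tangent space at a point. Our conventions are
\[
T(X,Y)=\nabla_XY-\nabla_YX-[X,Y],\qquad R_{x\bar uy\bar w}=\langle R(x,\bar u)y,\bar w\rangle,\qquad \nabla^2_{X,Y}=\nabla_X\nabla_Y-\nabla_{\nabla_XY}.
\]
The $(1,0)$ and $(0,1)$ parts of $\nabla$ are $\nabla'$ and $\nabla''$. Throughout the article we put
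\[
U=\nabla'T,\qquad U_a(x,y)=(\nabla_aT)(x,y).
\]
Since $T$ has type $(2,0)$ and $R$ has type $(1,1)$, the Bianchi and Ricci identities take the following standard form; see for instance \cite[\S2]{CZ3}.

\begin{lemma}\label{lem:bianchi}
On any Hermitian manifold, for $a,x,y,u,w\in V$,
\begin{align}
&\langle(\nabla_{\bar u}T)(x,y),\bar w\rangle=R_{y\bar ux\bar w}-R_{x\bar uy\bar w},\label{eq:B1}\\
&\mathfrak S_{a,x,y}\,U_a(x,y)=\mathfrak S_{a,x,y}\,T(a,T(x,y)),\label{eq:B2}\\
&(\nabla_yR)_{x\bar ua\bar w}-(\nabla_xR)_{y\bar ua\bar w}=R_{T(x,y)\bar ua\bar w},\label{eq:B3}
\end{align}
where $\mathfrak S$ is the cyclic sum. For any tensor field $Z$,
\begin{equation}\label{eq:ricci}
\nabla^2_{y,x}Z-\nabla^2_{x,y}Z=\nabla_{T(x,y)}Z,\qquad
\nabla^2_{x,\bar u}Z-\nabla^2_{\bar u,x}Z=R(x,\bar u)\cdot Z.
\end{equation}
\end{lemma}

The next fact is used for $\kappa=0$ in \cite{QT1,WZ2}.

\begin{lemma}\label{lem:analytic}
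If $H^\kappa$ is constant, then $g$ is real analytic in holomorphic coordinates.
\end{lemma}

\begin{proof}
Let $\mathcal Dg$ be the symmetrization of $\partial_i\partial_{\bar j}g_{k\bar\ell}$ in $i,k$ and in $j,\ell$. By \eqref{eq:H}, the hypothesis reads $\mathcal Dg=F(g,dg)$ with $F$ real analytic. The operator $\mathcal D$ has constant coefficients. At a nonzero real covector with $(1,0)$ part $\xi$, its symbol multiplies the polynomial $h(X,\overline X)$ by $|\xi(X)|^2$, so it is injective. Thus $\mathcal D^*\mathcal Dg=\mathcal D^*F(g,dg)$ is an analytic determined elliptic system of order four, and its smooth solutions are analytic \cite{Morrey}.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $N$ be a component of the fixed point set of a compact group of holomorphic isometries. Then $N$ is a closed complex submanifold, and $\nabla$ restricts to its Chern connection. The curvature $H^\kappa$ of $N$ is the restriction of that of $M$.
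\end{lemma}

\begin{proof}
By the slice theorem, $N$ is a closed submanifold whose tangent vectors are exactly the invariant vectors. In particular it is complex. The group preserves $\nabla$, so $T^{1,0}N$ is parallel along $N$. The induced connection is metric and compatible with the holomorphic structure, hence is the Chern connection of $N$. Thus $T$ and $R$ restrict to the corresponding tensors of $N$. For $X\in T^{1,0}N$, the linear form $\langle T(X,\cdot),\overline X\rangle$ is invariant, so it vanishes on the normal space. Therefore normal vectors do not contribute to the sum in \eqref{eq:H}.
\end{proof}

We will also use the two-dimensional case of the conjecture.

\begin{lemma}[\cite{ADM,CZStr,ChenNie}]\label{lem:surface}
A compact Hermitian surface with $H^\kappa=c$, where $\kappa\geq0$ and $c$ is a nonzero constant, is K\"ahler.
\end{lemma}

\section{Identities for the derivative of the torsion}

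Throughout this section $H^\kappa$ is a constant $c$. Given $u\in V$ and a unitary frame $e$, write
\begin{gather*}
\theta(x)=\langle x,\bar u\rangle,\qquad r(x,y)=R_{x\bar uy\bar u},\qquad s(x,y)=\tfrac12\big(r(x,y)+r(y,x)\big),\\
\tau_j(x)=\langle T(x,e_j),\bar u\rangle,\qquad \sigma_j(x)=\langle x,\overline{T(u,e_j)}\rangle.
\end{gather*}
Here $u$ and $e_j$ are tensor arguments that we suppress. For example, $\nabla_ar(x,y)$ means $(\nabla_aR)_{x\bar uy\bar u}$, and $\nabla\theta=0$. Polarizing \eqref{eq:H} and using \eqref{eq:B1}, we get
\begin{equation}\label{eq:rs}
s(x,x)=c\,\theta(x)^2+\kappa\sum_j\tau_j(x)\sigma_j(x),\qquad
r(x,y)=s(x,y)-\tfrac12\theta\big((\nabla_{\bar u}T)(x,y)\big).
\end{equation}
Formula \eqref{eq:B3} gives
\begin{equation}\label{eq:curl}
\nabla_yr(x,a)-\nabla_xr(y,a)=r(T(x,y),a).
\end{equation}
Add the instances of \eqref{eq:curl} for the ordered triples $(x,a,y)$, $(x,y,a)$ and $(a,y,x)$. The result is
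\begin{equation}\label{eq:transport}
\begin{split}
\nabla_ar(x,y)={}&\tfrac12\big\{r(T(x,a),y)+r(T(x,y),a)+r(T(a,y),x)\big\}\\
&+\nabla_as(x,y)+\nabla_xs(a,y)-\nabla_ys(a,x).
\end{split}
\end{equation}

Below, $A*B$ denotes a linear combination of products of a component of $A$ and a component of $B$. Its coefficients depend only on $\kappa$ and on the components of the vector arguments.

\begin{proposition}\label{prop1}
Let $x,y,u\in V$ and $v=T(x,y)$. Then
\begin{equation}\label{eq:main}
r(U_y(x,y),x)-r(U_x(x,y),y)=\nabla_xr(v,y)-\nabla_yr(v,x)-\nabla_vr(y,x)+\K,
\end{equation}
where
\begin{equation}\label{eq:K}
\begin{split}
\K={}&\kappa\sum_j\big\{\tau_j(y)\nabla_xw_j(x,y)-\tau_j(x)\nabla_yw_j(x,y)+\tau_j(x)\nabla_v\sigma_j(y)\big\}\\
&+\overline T*\nabla'U+U*\overline{\nabla''T}
\end{split}
\end{equation}
and
\begin{equation}\label{eq:w}
w_j(x,y)=\langle(\nabla_{\bar u}T)(x,y),\bar e_j\rangle-\langle(\nabla_{\bar e_j}T)(x,y),\bar u\rangle.
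\end{equation}
\end{proposition}

\begin{proof}
Differentiate \eqref{eq:curl} in the direction $y$ and put $a=x$. Then differentiate it in the direction $x$, put $a=y$, and subtract. By \eqref{eq:ricci} we obtain \eqref{eq:main} with
\[
\K=\nabla^2_{y,y}s(x,x)+\nabla^2_{x,x}s(y,y)-2\nabla^2_{x,y}s(x,y).
\]
Now insert \eqref{eq:rs}. The term $c\,\theta^2$ is parallel. The terms in which at least one derivative falls on $\tau_j$ give the second line of \eqref{eq:K}. The remaining terms are $\kappa$ times the sum over $j$ of
\begin{equation}\label{eq:rest}
\tau_j(y)\big\{\nabla^2_{x,x}\sigma_j(y)-\nabla^2_{x,y}\sigma_j(x)\big\}
+\tau_j(x)\big\{\nabla^2_{y,y}\sigma_j(x)-\nabla^2_{x,y}\sigma_j(y)\big\}.
\end{equation}
The conjugate of \eqref{eq:B1} gives $\nabla_x\sigma_j(y)=R_{x\bar e_jy\bar u}-R_{x\bar uy\bar e_j}$. Using \eqref{eq:B1} once more, we find
\[
\nabla_x\sigma_j(y)-\nabla_y\sigma_j(x)=(R_{y\bar ux\bar e_j}-R_{x\bar uy\bar e_j})-(R_{y\bar e_jx\bar u}-R_{x\bar e_jy\bar u})=w_j(x,y).
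\]
So the first bracket in \eqref{eq:rest} is $\nabla_xw_j(x,y)$. By \eqref{eq:ricci}, the second is $-\nabla_yw_j(x,y)+\nabla_v\sigma_j(y)$.
\end{proof}

The point of \eqref{eq:K} is that it contains no second derivative of $\overline T$. Next we find the kernel of the left side of \eqref{eq:main} when $r=c\,\theta\otimes\theta$. For $\lambda\in\Lambda^2V^*$, define
\begin{equation}\label{eq:L}
L(\lambda)_a(x,y)=\tfrac23\lambda(x,y)a+\tfrac13\lambda(a,y)x-\tfrac13\lambda(a,x)y.
\end{equation}
Its cyclic sum vanishes, and $L(\lambda)_a(x,y)=\lambda(x,y)a$ when $a=x$ or $a=y$.

\begin{lemma}\label{lem:kernel}
Suppose that $E\in V^*\otimes\Lambda^2V^*\otimes V$ has vanishing cyclic sum and satisfies
\[
\theta(x)\,\theta(E_y(x,y))=\theta(y)\,\theta(E_x(x,y))
\]
for all $x,y\in V$ and $\theta\in V^*$. Then $E=L(\lambda)$ for some $\lambda\in\Lambda^2V^*$.
\end{lemma}

\begin{proof}
For independent $x,y$, the linear polynomials $\theta(x)$ and $\theta(y)$ in $\theta$ are coprime. Hence $E_x(x,y)\in\C x$. For fixed $y$, the map $x\mapsto E_x(x,y)$ is quadratic, so $E_x(x,y)=\lambda(x,y)x$ with $\lambda$ linear in $x$. Clearly $\lambda$ is linear in $y$ and $\lambda(x,x)=0$. The tensor $E-L(\lambda)$ is then alternating in its three arguments. Its cyclic sum vanishes, so it is zero.
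\end{proof}

\begin{lemma}\label{lem:point}
If $c\neq0$, and $T$ and $\nabla''T$ vanish at $p$, then $U=L(\lambda)$ at $p$ for some $\lambda\in\Lambda^2V^*$.
\end{lemma}

\begin{proof}
At $p$ we have $r=c\,\theta\otimes\theta$ by \eqref{eq:rs}, and the right sides of \eqref{eq:B2} and \eqref{eq:main} vanish. Apply Lemma \ref{lem:kernel}.
\end{proof}

\section{The case when $T$ and $\nabla T$ vanish at a point}

In this section we prove Theorem \ref{thm1}. Assume that $n\geq3$, that $H^\kappa=c\neq0$, and that $T$ and $\nabla T$ vanish at $p$. Suppose, for a contradiction, that $g$ is not K\"ahler. By Lemma \ref{lem:analytic}, $T$ vanishes at $p$ to a finite order $d$. We have $d\geq2$, so
\begin{equation}\label{eq:orders}
2d-1\geq d+1,\qquad 3d-1\geq2d+1.
\end{equation}

Choose a unitary frame $e$ near $p$, and holomorphic coordinates $z$ centered at $p$ with $e_i=\partial/\partial z_i$ at $p$. We identify tensors with their components under $e$, and take $a,x,y,u$ to have constant components. We write $Z=O(m)$ if the components of $Z$ vanish at $p$ to order at least $m$. In that case $Z^{(m)}$ denotes their homogeneous Taylor polynomial of degree $m$ in $z,\bar z$. If $m\geq1$, then
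\[
(\nabla_xZ)^{(m-1)}=\partial_xZ^{(m)},\qquad(\nabla_{\bar u}Z)^{(m-1)}=\partial_{\bar u}Z^{(m)},
\]
where $\partial_x=\sum x_i\,\partial/\partial z_i$ and $\partial_{\bar u}=\sum\bar u_i\,\partial/\partial\bar z_i$. As before, $v=T(x,y)$. We also put $\beta=\theta\circ T$.

By \eqref{eq:rs}, we have $\nabla s=O(2d-1)$ and $r=c\,\theta\otimes\theta+O(d-1)$. So \eqref{eq:transport} becomes
\begin{equation}\label{eq:dr}
\nabla_ar(x,y)=\frac c2\big\{\beta(x,a)\theta(y)+\beta(x,y)\theta(a)+\beta(a,y)\theta(x)\big\}+O(2d-1).
\end{equation}
By \eqref{eq:B1} and its conjugate, $R$ differs from its symmetrization by $O(d-1)$. Hence \eqref{eq:H} gives
\[
R(x,\bar u)a=\frac c2\big(\theta(x)a+\theta(a)x\big)+O(d-1).
\]
An endomorphism $D$ acts on $T$ by $(D\cdot T)(x,y)=Dv-T(Dx,y)-T(x,Dy)$. The second identity in \eqref{eq:ricci} therefore yields
\begin{equation}\label{eq:mixed}
(\nabla^2_{x,\bar u}T)(x,y)=(\nabla_{\bar u}U)_x(x,y)+\frac c2\theta(v)x-c\,\theta(x)v+O(2d-1).
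\end{equation}
Apply $\theta$ to \eqref{eq:mixed}. By \eqref{eq:B1} and \eqref{eq:dr}, the left side becomes
\[
\nabla_xr(y,x)-\nabla_xr(x,y)=-2c\,\theta(x)\theta(v)+O(2d-1).
\]
Consequently
\begin{equation}\label{eq:second}
\theta\big((\nabla_{\bar u}U)_x(x,y)\big)=-\frac{3c}2\theta(x)\beta(x,y)+O(2d-1).
\end{equation}

We first extract the information contained in the linear terms.

\begin{lemma}\label{lem:linear}
We have $U=O(d+1)$ and $U^{(d+1)}=L(\lambda)$, where the coefficients of the two-form $\lambda$ are homogeneous polynomials of degree $d+1$ in $\bar z$ alone. Moreover,
\begin{equation}\label{eq:gradient}
\partial_{\bar u}\lambda(x,y)=-\frac{3c}2\,\beta^{(d)}(x,y).
\end{equation}
In particular $T^{(d)}$ is a polynomial in $\bar z$ alone.
\end{lemma}

\begin{proof}
Let $\nu$ be the order of vanishing of $U$ at $p$. For suitable $x,y,u$, the right side of \eqref{eq:second} has order exactly $d$. Therefore
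\[
1\leq d-1\leq\nu\leq d+1<2d.
\]
By \eqref{eq:w} and \eqref{eq:ricci}, $\nabla'w_j$ is a combination of $\nabla''U$ and $R*T$, so its order is at least $\min(\nu-1,d)$. Now \eqref{eq:K} shows that $\K$ has order at least $\min(\nu+d-1,2d)$, which exceeds $\nu$. The other terms on the right side of \eqref{eq:main} are $O(2d)$ by \eqref{eq:dr}. The right side of \eqref{eq:B2} is $O(2d)$ as well.

Take the terms of degree $\nu$ in \eqref{eq:main} and \eqref{eq:B2}. Since $c\neq0$, Lemma \ref{lem:kernel} gives $U^{(\nu)}=L(\lambda)$, where $\lambda\neq0$ is homogeneous of degree $\nu$ in $z,\bar z$.

We claim that $\lambda$ does not depend on $z$. By \eqref{eq:ricci}, $(\nabla_aU)_x-(\nabla_xU)_a=O(d+\nu)$. Put $\mu_a=\partial_a\lambda$. The terms of degree $\nu-1$ give $L(\mu_a)_x=L(\mu_x)_a$. Evaluating on $(x,y)$, we obtain
\[
\mu_a(x,y)x=\tfrac23\mu_x(x,y)a+\tfrac13\mu_x(a,y)x-\tfrac13\mu_x(a,x)y.
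\]
Since $n\geq3$, a general triple $a,x,y$ is independent. The coefficient of $a$ shows that $\mu_x(x,y)=0$, so $\mu$ is alternating in all three arguments. The coefficient of $x$ then gives $\mu_a(x,y)=-\frac13\mu_a(x,y)$. Thus $\mu=0$, as claimed.

The part of degree $\nu-1$ of the left side of \eqref{eq:second} is $\theta(x)\,\partial_{\bar u}\lambda(x,y)$. It is not identically zero, because $\lambda$ is a nonzero homogeneous polynomial in $\bar z$ of positive degree. So \eqref{eq:second} forces $\nu-1=d$. Cancelling $\theta(x)$ gives \eqref{eq:gradient}.
\end{proof}

The next lemma shows that $\kappa$ does not affect the purely antiholomorphic terms of degree $2d$ in \eqref{eq:main}.

\begin{lemma}\label{lem:K}
We have $\K=O(2d)$. Every monomial of $\K^{(2d)}$ has degree $d-1$ in $z$ and degree $d+1$ in $\bar z$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:linear}, $(\nabla_{\bar u}U)_x(x,y)=-\frac{3c}2\theta(v)x+O(d+1)$. Substituting this in \eqref{eq:mixed}, we get
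\[
\langle(\nabla^2_{x,\bar u}T)(x,y),\bar e_j\rangle=-c\big\{\langle v,\bar u\rangle\langle x,\bar e_j\rangle+\langle x,\bar u\rangle\langle v,\bar e_j\rangle\big\}+O(d+1).
\]
The main term is symmetric in $u$ and $e_j$. Hence $\nabla_xw_j(x,y)=O(d+1)$ by \eqref{eq:w}. Exchanging $x$ and $y$ gives $\nabla_yw_j(x,y)=O(d+1)$. Also $\tau_j(x)\nabla_v\sigma_j(y)=O(3d-1)$. By \eqref{eq:orders}, the first line of \eqref{eq:K} is therefore $O(2d+1)$.

Since $U^{(d+1)}$ does not depend on $z$, we have $\nabla'U=O(d+1)$, so $\overline T*\nabla'U=O(2d+1)$. Only the term $U*\overline{\nabla''T}$ remains. Its first factor begins with a polynomial of degree $d+1$ in $\bar z$. Its second factor begins with the conjugate of $\bar\partial T^{(d)}$, which is a polynomial of degree $d-1$ in $z$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm1}.}]
Choose $x,y,u$ with $\theta(x)=\theta(y)=0$. As the frame is unitary and the components are constant, these equalities hold throughout the neighborhood of $p$. Write
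\[
f=\lambda(x,y),\qquad b=\beta^{(d)}(x,y).
\]
These are polynomials in $\bar z$, and $\partial_{\bar u}f=-\frac{3c}2b$ by \eqref{eq:gradient}. We compute the terms of degree $2d$ in \eqref{eq:main}.

By \eqref{eq:rs}, we have $r(\cdot,x)=-\frac12\nabla_{\bar u}\beta(\cdot,x)+O(2d)$, and likewise with $y$ in place of $x$. By Lemma \ref{lem:linear}, $U_x(x,y)=fx+O(d+2)$ and $U_y(x,y)=fy+O(d+2)$. So the left side of \eqref{eq:main} is
\[
f\,\partial_{\bar u}b+O(2d+1).
\]
On the right side we use \eqref{eq:dr} and $\theta(v)=\beta(x,y)$. Modulo $O(2d+1)$,
\[
\nabla_xr(v,y)=\frac c2b^2,\qquad\nabla_yr(v,x)=-\frac c2b^2,\qquad\nabla_vr(y,x)=-\frac c2b^2.
\]
Thus
\[
f\,\partial_{\bar u}b=\frac{3c}2b^2+\K^{(2d)}.
\]
Since $d\geq2$, Lemma \ref{lem:K} shows that $\K^{(2d)}$ has no monomial in $\bar z$ alone. It follows that $f\,\partial_{\bar u}b=\frac{3c}2b^2=-b\,\partial_{\bar u}f$. Equivalently,
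\begin{equation}\label{eq:square}
\partial_{\bar u}^{\,2}(f^2)=0.
\end{equation}
Restrict $f$ to any line in the direction $\bar u$ in the space of the variables $\bar z$. By \eqref{eq:square} its square has degree at most one, so the restriction is constant. Hence $b=0$.

We have shown that $\theta(T^{(d)}(x,y))=0$ whenever $\theta(x)=\theta(y)=0$. This means that $T^{(d)}(x,y)$ always lies in the span of $x$ and $y$. An alternating bilinear map with this property has the form $\alpha(x)y-\alpha(y)x$ for a one-form $\alpha$. Writing $\partial_k=\partial/\partial\bar z_k$ and absorbing a constant in $\alpha$, we get from \eqref{eq:gradient}
\[
\partial_\ell\lambda_{ij}=\alpha_i\delta_{j\ell}-\alpha_j\delta_{i\ell},
\]
where the $\alpha_i$ are homogeneous of degree $d$ in $\bar z$. Given $i$ and $k$, choose $j\notin\{i,k\}$. Then $\partial_k\partial_j\lambda_{ij}=\partial_j\partial_k\lambda_{ij}$ reads
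\[
\partial_k\alpha_i=-\delta_{ik}\,\partial_j\alpha_j\qquad\mbox{(no summation)}.
\]
So $\partial_k\alpha_i=0$ for $k\neq i$, and $\partial_i\alpha_i=-\partial_j\alpha_j$ for $i\neq j$. Using three distinct indices, we see that these last derivatives vanish too. Therefore $\alpha$ is constant, and it is zero because $d>0$. This gives $T^{(d)}=0$, contrary to the definition of $d$.
\end{proof}

\section{The case when an abelian group of isometries has a fixed point}

The surface theorem and the invariance of the torsion now supply the hypothesis of Theorem \ref{thm1}.

\begin{proof}[{\bf Proof of Theorem \ref{thm2}.}]
Choose a unitary basis $e$ at $p$ such that $\Gamma$ acts on $e_i$ by $\chi_i$. For $i\neq j$, let $\Gamma_{ij}=\ker\chi_i\cap\ker\chi_j$. By Pontryagin duality, the characters that are trivial on $\Gamma_{ij}$ form the group generated by $\chi_i$ and $\chi_j$. So (a) says that the fixed space of $\Gamma_{ij}$ at $p$ is spanned by $e_i$ and $e_j$.

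Let $N_{ij}$ be the component through $p$ of the fixed point set of $\Gamma_{ij}$. By Lemma \ref{lem:fixed} it is a compact Hermitian surface with $H^\kappa=c$, and by Lemma \ref{lem:surface} it is K\"ahler. Since $\nabla$ restricts to its Chern connection, at $p$ we have
\begin{equation}\label{eq:planes}
T(e_i,e_j)=0,\qquad(\nabla_{e_k}T)(e_i,e_j)=(\nabla_{\bar e_k}T)(e_i,e_j)=0\quad\mbox{for }k\in\{i,j\}.
\end{equation}
In particular $T(p)=0$.

Suppose that $\langle(\nabla_{\bar e_k}T)(e_i,e_j),\bar e_\ell\rangle\neq0$ at $p$. By \eqref{eq:planes}, the indices $i,j,k$ are distinct. By invariance, $\chi_i\chi_j=\chi_k\chi_\ell$. If $\ell\in\{i,j,k\}$, then one of $\chi_i,\chi_j,\chi_k$ lies in the group generated by the other two, contrary to (a). Otherwise (b) is violated. Hence $\nabla''T=0$ at $p$.

By Lemma \ref{lem:point}, $U=L(\lambda)$ at $p$. Then \eqref{eq:planes} gives $\lambda(e_i,e_j)e_i=U_{e_i}(e_i,e_j)=0$ for all $i\neq j$. So $\lambda=0$, and $\nabla T=0$ at $p$. Theorem \ref{thm1} now shows that $g$ is K\"ahler.
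\end{proof}

Here are the finite groups mentioned in the introduction. Choose distinct odd primes $p_{ij}$, one for each pair $\{i,j\}$, and let $\Gamma$ be the cyclic group $\prod\mathbb Z/p_{ij}$. Let the $\{i,j\}$ component of $\chi_k$ be $0$ if $k\in\{i,j\}$ and $1$ otherwise. Both (a) and (b) can be read off from that component.

For the second example, take $m$ with $n<2^m\leq2n$ and identify the character group of $(\mathbb Z/2)^{2m}$ with $\mathbb F_{2^m}^{\,2}$. Let $\chi_i=(a_i,a_i^3)$, where the $a_i$ are distinct and nonzero. These are columns of the parity check matrix of a double-error-correcting BCH code. Hence any four or fewer of them are independent over $\mathbb F_2$, which gives (a) and (b).

For tori, condition (b) follows from a condition on triples at all the fixed points. This is the weight condition for GKM$_3$ actions, as in \cite{GW}.

\begin{corollary}\label{cor1}
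Let $(M^n,g)$ be a compact Hermitian manifold with $n\geq3$ and $H^\kappa$ constant. Suppose that a torus of holomorphic isometries has a fixed point, and that at each fixed point any three of its $n$ weights are linearly independent. Then $(M^n,g)$ is $\CP^n$ with a multiple of the Fubini--Study metric.
\end{corollary}

\begin{proof}
Let $\gamma_1,\ldots,\gamma_n$ be the weights at a fixed point $p$, with corresponding characters $\chi_i$. The component $C_i$ through $p$ of the fixed point set of $\ker\chi_i$ is a compact curve with constant holomorphic sectional curvature $c$. It carries a nontrivial Killing field with a zero. So it is a sphere and $c>0$. Let $p_i$ be the other fixed point on $C_i$.

Condition (a) holds by independence. Each surface $N_{ij}$ is therefore K\"ahler with $c>0$, so it is $\CP^2$ with a linear torus action. In it $C_i$ is a coordinate line, and the weights at $p_i$ are $-\gamma_i$ and $\gamma_j-\gamma_i$. If $\gamma_i+\gamma_j=\gamma_k+\gamma_\ell$ with distinct indices, then
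\[
\gamma_j-\gamma_i=(\gamma_k-\gamma_i)+(\gamma_\ell-\gamma_i)
\]
is a relation among three distinct weights at $p_i$, which is excluded. So (b) holds. By Theorem \ref{thm2}, $M$ is a compact complex space form with $c>0$.
\end{proof}

\section{The case of maximal torus actions}

We first treat the zero constant when the orbits have codimension one.

\begin{lemma}\label{lem:cohom}
Let $N^{m+1}$, $m\geq1$, be a Hermitian manifold with $H^\kappa=0$ and $\kappa\neq1$. If a torus of holomorphic isometries has an orbit of real codimension one, then $N$ is Chern flat.
\end{lemma}

\begin{proof}
At a point of such an orbit, the $(1,0)$ parts of the Killing fields span the $(1,0)$ tangent space. They are commuting holomorphic fields, so near that point they are constant in suitable holomorphic coordinates $z_0,\ldots,z_m$. After a linear change of coordinates, the matrix of $g$ depends only on $t=z_0+\bar z_0$.

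Write $(X,Y)=\langle X,\overline Y\rangle$, and let a dot denote $d/dt$. Define a self-adjoint endomorphism $A$ and a vector $\xi$ by $\dot g(X,\overline Y)=(AX,Y)$ and $X_0=(X,\xi)$. The Chern connection matrix is $A\,dz_0$, so
\[
T(X,Y)=X_0AY-Y_0AX,\qquad R(X,\overline Y)=-X_0\overline{Y_0}\,\dot A.
\]
The equation $H^\kappa=0$ becomes
\begin{equation}\label{eq:ode}
-|X_0|^2(\dot AX,X)=\kappa\,\big|\overline{X_0}\,AX-(AX,X)\xi\big|^2.
\end{equation}
If $\kappa=0$, this gives $\dot A=0$.

Suppose that $\kappa\neq0$. Then \eqref{eq:ode} shows that $(AX,X)=0$ when $X_0=0$. Hence $AX=(X,a)\xi+X_0a$ for some vector $a$. Substituting this in \eqref{eq:ode} and cancelling $|X_0|^2$, we get
\begin{equation}\label{eq:ode2}
-(\dot AX,X)=\kappa\,\big|\overline{X_0}\,a-\overline{(X,a)}\,\xi\big|^2.
\end{equation}
Let $X$ be a constant vector with $X_0=0$. Differentiating $(AX,X)=0$ gives
\[
-(\dot AX,X)=|AX|^2=|(X,a)|^2|\xi|^2.
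\]
Comparison with \eqref{eq:ode2} yields $(1-\kappa)|(X,a)|^2=0$. So $a$ is a multiple of $\xi$, and $AX=\phi X_0\xi$ for a function $\phi$. Then $T=0$, the right side of \eqref{eq:ode} vanishes, and again $\dot A=0$.

In both cases $R=0$ on an open set, and hence everywhere by Lemma \ref{lem:analytic}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm3}.}]
Choose $p$ with $\dim G+\dim G_p=2n$. Let $K$ be the identity component of $G_p$, and put $q=\dim K$ and $m=n-q$. The orbit $O=G\cdot p$ has real dimension $2m$. The torus $K$ acts trivially on $T_pO$, so it acts effectively on the normal space, which has real dimension $2q$. It follows that $K$ has $q$ linearly independent weights there and no nonzero fixed vector. Thus $O$ is a component of the fixed point set of $K$.

The orbit $O$ is a torus with a translation-invariant metric and complex structure, so it is flat and K\"ahler. By Lemma \ref{lem:fixed}, if $m>0$ then $c=0$. If $q=0$, then $M=O$ is a flat complex torus and we are done.

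Assume $q>0$. Let $K'\subset K$ be the identity component of the kernel of the first normal weight. Let $N$ be the component through $p$ of the fixed point set of $K'$. Then $N$ is compact, has complex dimension $m+1$, and satisfies $H^\kappa=c$. The circle $K/K'$ gives a nontrivial holomorphic Killing field on $N$ that vanishes at $p$. The $G$-orbits in $N\setminus O$ near $p$ have real codimension one in $N$.

If $m=0$, then $N$ is a sphere and $c>0$. The $n$ weights at $p$ are independent, so $g$ is K\"ahler by Theorem \ref{thm2} when $n\geq3$, by Lemma \ref{lem:surface} when $n=2$, and trivially when $n=1$. Hence $M$ is $\CP^n$ with a multiple of the Fubini--Study metric.

If $m>0$, then $c=0$. Suppose also that $\kappa\neq1$. Then $N$ is Chern flat by Lemma \ref{lem:cohom}. The squared norm of a holomorphic vector field on $N$ is therefore plurisubharmonic, and so is constant. This contradicts the existence of a nontrivial field vanishing at $p$. Both assertions follow.
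\end{proof}

For the Bismut connection the fixed point need not be assumed. We obtain an analogue of the maximal symmetry rank theorem of \cite{GS}. The existence of a zero is proved by the method of Berger's theorem on Killing fields in positive curvature.

\begin{corollary}\label{cor2}
Let $(M^n,g)$ be a compact Hermitian manifold whose Bismut holomorphic sectional curvature is a nonzero constant. Any torus acting effectively by holomorphic isometries has dimension at most $n$. If equality holds, then $(M^n,g)$ is $\CP^n$ with a multiple of the Fubini--Study metric.
\end{corollary}

\begin{proof}
We may assume that the torus is nontrivial. Let $Z$ be a holomorphic field such that $Z+\overline Z$ generates a dense subgroup of it. The Killing equation says that $x\mapsto\nabla_xZ+T(Z,x)$ is skew-Hermitian. Pairing with $Z$, we get
\[
x(|Z|^2)+\langle T(Z,x),\overline Z\rangle+\langle x,\overline{\nabla_ZZ}\rangle=0.
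\]
At a critical point of $|Z|^2$ this gives $|\nabla_ZZ|^2=\sum_j|\langle T(Z,e_j),\overline Z\rangle|^2$. By \eqref{eq:H} with $\kappa=1$, at such a point
\[
(\partial\bar\partial|Z|^2)(Z,\overline Z)=|\nabla_ZZ|^2-R_{Z\bar ZZ\bar Z}=-c\,|Z|^4.
\]
At a maximum this shows $c>0$. At a minimum it then shows $Z=0$. So the torus has a fixed point and embeds in $U(n)$, and its dimension is at most $n$. In the case of equality the action is maximal, and Theorem \ref{thm3} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} V. Apostolov, J. Davidov, and O. Mu\v{s}karov, \emph{Compact self-dual Hermitian surfaces,} Trans. Amer. Math. Soc. {\bf 348} (1996), 3051--3063.

\bibitem{BG} A. Balas and P. Gauduchon, \emph{Any Hermitian metric of constant nonpositive (Hermitian) holomorphic sectional curvature on a compact complex surface is K\"ahler,} Math. Z. {\bf 190} (1985), 39--43.

\bibitem{ChenNie} H. Chen and X. Nie, \emph{Compact Hermitian surfaces with pointwise constant Gauduchon holomorphic sectional curvature,} Math. Z. {\bf 302} (2022).

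\bibitem{CZStr} S. Chen and F. Zheng, \emph{On Strominger space forms,} J. Geom. Anal. {\bf 32} (2022).

\bibitem{CZcan} S. Chen and F. Zheng, \emph{Canonical metric connections with constant holomorphic sectional curvature,} Pacific J. Math. (2025).

\bibitem{CZlck} S. Chen and F. Zheng, \emph{Locally conformally K\"ahler manifolds with constant Levi-Civita or Bismut holomorphic sectional curvature,} arXiv:2608.01893.

\bibitem{CZpar} S. Chen and F. Zheng, \emph{Hermitian connections with parallel torsion and constant holomorphic sectional curvature,} arXiv:2609.33374.

\bibitem{CZ3} S. Chen and F. Zheng, \emph{Hermitian threefolds with constant holomorphic sectional curvature,} arXiv:2609.39282.

\bibitem{GW} O. Goertsches and M. Wiemeler, \emph{Positively curved GKM-manifolds,} Int. Math. Res. Not. (2015).

\bibitem{GS} K. Grove and C. Searle, \emph{Positively curved manifolds with maximal symmetry-rank,} J. Pure Appl. Algebra {\bf 91} (1994), 137--142.

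\bibitem{Ishida} H. Ishida, \emph{Complex manifolds with maximal torus actions,} J. Reine Angew. Math. {\bf 751} (2019), 121--184.

\bibitem{Lie} \emph{Lie-Hermitian manifolds with compact Lie algebra and constant Chern or Bismut holomorphic sectional curvature,} preprint, arXiv:2612.24237.

\bibitem{Morrey} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I,} Amer. J. Math. {\bf 80} (1958), 198--218.

\bibitem{QT1} X. Qin and Y. Tian, \emph{Chern holomorphic sectional curvature: canonical ampleness, rigidity, and flatness counterexamples,} arXiv:2609.25762.

\bibitem{QT2} X. Qin and Y. Tian, \emph{Hyperbolicity, canonical ampleness, and compact complex spaces of general type,} arXiv:2611.41453.

\bibitem{SS} T. Sato and K. Sekigawa, \emph{Hermitian surfaces of constant holomorphic sectional curvature,} Math. Z. {\bf 205} (1990), 659--668.

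\bibitem{HWang} H. Wang, \emph{Bismut-torsion-parallel Hermitian manifolds with constant Chern holomorphic sectional curvature,} arXiv:2608.13386.

\bibitem{WZ1} Q. Wang and F. Zheng, \emph{Balanced Bismut torsion-parallel manifold with constant holomorphic sectional curvature,} arXiv:2609.26089.

\bibitem{WZ2} Q. Wang and F. Zheng, \emph{Compact Hermitian manifolds of nonzero constant Chern holomorphic sectional curvature are K\"ahler,} arXiv:2612.20899.

\bibitem{YangZ} B. Yang and F. Zheng, \emph{On curvature tensors of Hermitian manifolds,} Comm. Anal. Geom. {\bf 26} (2018), no.~5.

\end{thebibliography}
\end{document}
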